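\documentclass[12pt]{article}
\usepackage[a4paper, total={6in, 8.5in}]{geometry}
\usepackage{amsmath, amsthm, amssymb, enumerate}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\newcommand{\D}{\mathbb{D}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Hb}{\mathcal{H}(b)}
\newcommand{\Lw}{L^{1,\infty}_{0}}
\newcommand{\J}{\mathcal{J}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\dist}{dist}

\title{A characterization of the cyclic vectors\\ in de Branges-Rovnyak spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We characterize the cyclic vectors of the shift in every non-extreme de Branges-Rovnyak space, extending a theorem of Bergman which requires $\dim (aH^{2})^{\perp}<\infty$. To each $f\in\Hb$ we attach an explicit outer function $\Phi_f$. Then $f$ is cyclic if and only if it is outer, it is non-zero almost everywhere for the singular part of one Aleksandrov-Clark measure, and $\Phi_f^2$ is a multiple of an exposed point of $H^1$. We give a second characterization in terms of $|f|$ and derive pointwise criteria for large classes of $b$, including all Lipschitz $b$. We also construct a non-cyclic function $f$ with $f,1/f\in\Hb$.
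\end{abstract}

\section{Introduction}

The purpose of this article is to determine the cyclic vectors of the shift in the de Branges-Rovnyak spaces. We write $\D$ for the unit disk, $\T$ for the unit circle and $m$ for normalized Lebesgue measure on $\T$. Functions in the Hardy spaces $H^p$ and in the Smirnov class $N^+$ are identified with their boundary values, and $T_U$ is the Toeplitz operator on $H^2$ with symbol $U\in L^\infty$.

Given an analytic function $b:\D\to\D$, the space $\Hb$ is the Hilbert space with reproducing kernel $k^b_\lambda(z)=(1-\overline{b(\lambda)}b(z))/(1-\overline\lambda z)$, see \cite{Sarason, FM}. Throughout, $b$ is non-extreme, that is, $\log(1-|b|)\in L^1$. This is the case in which the shift $M_zf=zf$ acts on $\Hb$. Let $a$ be the outer function with $a(0)>0$ and $|a|^2+|b|^2=1$ on $\T$; then $aH^2\subset\Hb\subset H^2$. We denote by $[f]$ the closure in $\Hb$ of the polynomial multiples of $f$ and call $f$ cyclic if $[f]=\Hb$. By Beurling's theorem cyclic vectors are outer.

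Fricain asked for a description of the cyclic vectors, see \cite{Bergman}. For rational $b$ the answer is given in \cite{LGR, FG}. Bergman \cite[Theorem 1]{Bergman} proved that if $\dim(aH^2)^\perp<\infty$, then $f$ is cyclic precisely when it is outer and $f(\lambda)\ne0$ at the finitely many $\lambda\in\T$ for which $\overline\lambda$ is an eigenvalue of $M_z^*$. In the infinite dimensional case there are sufficient conditions \cite{Bergman, FL, FL2}, and complete answers for special symbols such as $(1+I)/2$ \cite{Bergman} and $I^n(1+I)/2$ \cite{LMN}, with $I$ inner. We know of no earlier criterion covering all $b$.

To state ours, let $\mu$ be the Aleksandrov-Clark measure of $b$ at $1$, the positive measure whose Poisson integral is $(1-|b|^2)/|1-b|^2$. Its Lebesgue decomposition is
\[
d\mu=|\phi|^2dm+d\mu_s,\qquad \phi=\frac{a}{1-b}\in H^2 .
\]
If $P^2(\mu)$ is the closure of the analytic polynomials in $L^2(\mu)$, then
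\[
Vg(z)=(1-b(z))\int_\T\frac{g(\zeta)\,d\mu(\zeta)}{1-z\overline\zeta}
\]
defines a unitary operator $V:P^2(\mu)\to\Hb$, and $Vg$ has non-tangential limit $g$ at $\mu_s$-almost every point. For $f=Vg$ put
\[
H_f(z)=1+\int_\T\frac{\zeta+z}{\zeta-z}\,|g(\zeta)|^2d\mu(\zeta),\qquad z\in\D,
\]
and let $\Phi_f$ be an outer function with
\begin{equation}\label{eq:Phi}
|\Phi_f|^2=\frac{|a|^2+|f|^2\re(1/H_f)}{|1-b|^2}\quad\text{a.e. on }\T .
\end{equation}
A non-zero function $G\in H^1$ is called rigid if its positive multiples are the only $H^1$ functions with the same argument a.e. on $\T$. Equivalently, $G/\|G\|_1$ is an exposed point of the unit ball of $H^1$.

\begin{theorem}\label{thm:main}
Let $b$ be non-extreme and $f\in\Hb$. Then $\Phi_f\in H^2$, and $f$ is cyclic if and only if
\begin{enumerate}[(i)]
\item $f$ is outer,
\item $f\neq0$ $\mu_s$-a.e.,
\item $\Phi_f^2$ is rigid.
\end{enumerate}
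More generally, if $f\not\equiv0$ has inner factor $\theta$, then
\[
\dim[f]^\perp=\dim L^2\big(\mu_s|_{\{f=0\}}\big)+\dim\ker T_{\overline{\theta\Phi_f}/\Phi_f}.
\]
\end{theorem}

\begin{remark}
Rigidity cannot be avoided in a general criterion. Up to a unimodular constant, every outer $\phi\in H^2$ comes from some $b$ with $\mu_s=0$, and then $a$ is cyclic if and only if $\phi^2$ is rigid \cite{Sarason, Bergman}. So the cyclicity problem contains the problem of recognizing exposed points. Theorem \ref{thm:main} supplies the opposite reduction, and the two problems are equivalent. We do not solve the old problem of describing exposed points explicitly by their moduli.
\end{remark}

Multiplying $b$ by a unimodular constant changes neither $\Hb$ nor $a$, and for almost every such constant one gets $\mu_s=0$. With this normalization there is a second criterion, in which only $|f|$ appears. Let $\Lw$ be the space of measurable $u$ on $\T$ with $m(\{|u|>t\})=o(1/t)$ as $t\to\infty$. For an outer function $\Phi\in H^2$ put $J_\Phi=\Phi^{-1}\ker T_{\overline\Phi/\Phi}$.

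\begin{theorem}\label{thm:modulus}
Let $b$ be non-extreme with $\mu_s=0$, and let $f\in\Hb$ be outer. Then
\[
V^{-1}[f]^\perp=J_{\Phi_f}=\Big\{h\in J_\phi:\ \frac{hf}{1-b}\in\Lw\Big\}.
\]
Moreover, $f$ is cyclic if and only if there is no non-constant $R\in N^+$, real a.e. on $\T$, such that
\begin{equation}\label{eq:R}
\frac{Ra}{1-b}\in L^2\quad\text{and}\quad\frac{Rf}{1-b}\in\Lw .
\end{equation}
\end{theorem}

From this we obtain pointwise information. As in \cite{Bergman}, let $\sigma(\phi)$ be the set of points of $\T$ across which some function in $J_\phi$ has no analytic continuation. Let $E_0(b)$ be the set of $\lambda\in\T$ at which $b$ has an angular derivative in the sense of Carath\'eodory, that is, $(1-|b(r\lambda)|)/(1-r)$ is bounded. At such points every $f\in\Hb$ has a non-tangential limit $f(\lambda)$, which depends continuously on $f$ \cite[Chapter VI]{Sarason}.

\begin{theorem}\label{thm:curve}
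Let $b$ be non-extreme with $\mu_s=0$, and let $f\in\Hb$ be outer and not cyclic. Then $f$ and $a$ both tend to $0$ along a curve in $\D$ ending at a point $\lambda\in\sigma(\phi)$. If $\lambda\in E_0(b)$, then $f(\lambda)=0$.

Consequently, if $\sigma(\phi)\subset E_0(b)$, the cyclic vectors are exactly the outer functions in $\Hb$ with no zero on $E_0(b)$.
\end{theorem}

The first assertion sharpens \cite[Theorem 3]{Bergman}, where $|f|$ has to be bounded below near $\sigma(\phi)$. The last one contains the finite dimensional theorem quoted above, and it allows $\sigma(\phi)$ to be uncountable.

\begin{corollary}\label{cor:lip}
Let $b$ be non-extreme with $b'\in H^\infty$. Then $f\in\Hb$ is cyclic if and only if $f$ is outer and $f(\lambda)\ne0$ for every $\lambda\in\T$ with $|b(\lambda)|=1$.
\end{corollary}

Simpler criteria fail for general $b$. In the Dirichlet space a function is cyclic if its reciprocal belongs to the space \cite{Brown}, whereas in the Bergman space this is false \cite{BH}. In $\Hb$ it is true for multipliers \cite[Section 3]{FG}. We show that it is false for bounded functions.

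\begin{theorem}\label{thm:invertible}
There are a non-extreme $b$ and a bounded function $f$ with positive real part such that $f,1/f\in\Hb$ and $f$ is not cyclic.
\end{theorem}

We comment on the method. The use of $J_\phi$, and of Aleksandrov's theorem on $\Lw$, in the cyclicity problem comes from \cite{Bergman}. There it is shown that annihilators of $[f]$ satisfy an identity between Cauchy transforms. We observe that such an identity characterizes them. The main step is to convert it into a weighted $L^2$ condition, which we do by applying Aleksandrov-Clark theory to the auxiliary measure $m+|g|^2\mu$.

The last section contains examples. We find the cyclic vectors for the symbols $b=r\circ I$ studied in \cite{TZ}, where $r$ is analytic across $\T$ and $I$ is inner. We also treat a space in which cyclicity is decided by a rate of decay rather than by a zero set, and we prove Theorem \ref{thm:invertible}.

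\section{Preliminaries}

\subsection{Cauchy transforms}

Let $\D^e=\{|z|>1\}\cup\{\infty\}$. The class $N^-=\overline{zN^+}$ consists of the boundary values of the Smirnov functions in $\D^e$ that vanish at $\infty$. By Smirnov's theorem $N^+\cap L^2=H^2$ and $N^-\cap L^2=L^2\ominus H^2$. Put $\J=N^+\cap N^-$. For an outer function $\Phi\in H^2$ we then have
\[
J_\Phi=\J\cap L^2(|\Phi|^2),
\]
and $\Phi^2$ is rigid if and only if $J_\Phi=\{0\}$ \cite[(X-2)]{Sarason}. If $h\in J_\Phi$, then also $\overline{\zeta h}\in J_\Phi$ and $\overline{h-h(0)}\in J_\Phi$. An open arc on which $1/\Phi$ is square integrable does not meet $\sigma(\Phi)$ \cite[Proposition 4]{Bergman}.

For a complex measure $\rho$ on $\T$ let
\[
C\rho(z)=\int_\T\frac{d\rho(\zeta)}{1-z\overline\zeta},\qquad z\in\D\cup\D^e,
\]
and write $Cw=C(wm)$ for $w\in L^1$. The boundary values $C_+\rho$ from $\D$ and $C_-\rho$ from $\D^e$ satisfy
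\begin{equation}\label{eq:jump}
C_\pm\rho\in N^\pm,\qquad C_+\rho-C_-\rho=\frac{d\rho}{dm}\quad\text{a.e.}
\end{equation}
Poisson integrals are denoted by $P[\,\cdot\,]$. We need three known results, all of which are treated in \cite{CMR}.

\begin{theorem}\label{thm:classical}
\begin{enumerate}[(i)]
\item (Kolmogorov) If $w\in L^1$, then $C_+w\in\Lw$.
\item (Aleksandrov \cite{Aleksandrov}) If $u$ and $\overline u$ belong to $N^+\cap\Lw$, then $u$ is constant. In particular $\J\cap\Lw=\{0\}$.
\item (Poltoratski \cite{Polt93}) If $\rho$ is a finite positive measure and $u\in L^2(\rho)$, then $C(u\rho)/C\rho\to u$ non-tangentially from $\D$, a.e. for the singular part of $\rho$.
\end{enumerate}
\end{theorem}

Let $\tau$ be a non-zero positive singular measure and $w\in L^1$. Both $\tau$ and $wm$ have bounded densities with respect to $\rho=\tau+|w|m$, so (iii) gives
\begin{equation}\label{eq:small}
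Cw/C\tau\to0\quad\text{non-tangentially $\tau$-a.e.}
\end{equation}
Recall also that $P[\tau]$, and hence $|C\tau|$, tends radially to $\infty$ $\tau$-a.e.

\subsection{The space $\Hb$}

The facts below can be found in \cite{Sarason} and \cite[Sections 2 and 3]{Bergman}. We do not assume $b(0)=0$. One has
\[
P^2(\mu)=\frac{H^2}{\phi}\oplus L^2(\mu_s).
\]
We write $h=h_a\oplus h_s$ accordingly, and $h(\lambda)=h_a(\lambda)$ for $\lambda\in\D$. Since $C\mu-1/(1-b)$ is constant in $\D$, Theorem \ref{thm:classical}(iii) shows that $Vg\to g$ non-tangentially $\mu_s$-a.e., as stated in the introduction.

Let $k_\lambda(\zeta)=1/(1-\overline\lambda\zeta)$. For $\lambda\in\D$ the function $Vk_\lambda$ is a multiple of $k^b_\lambda$. It follows that
\begin{equation}\label{eq:L}
V^{-1}M_z^*V=L,\qquad Lh=\frac{h-h(0)}{\zeta},
\end{equation}
because both operators are bounded on $P^2(\mu)$ and send $k_\lambda$ to $\overline\lambda k_\lambda$.

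Finally, an outer function $\phi\in H^2$ generates a space $\Hb$ through
\[
\frac{1+b(z)}{1-b(z)}=\int_\T\frac{\zeta+z}{\zeta-z}|\phi(\zeta)|^2dm(\zeta).
\]
This $b$ is non-extreme, $\mu_s=0$, and $a/(1-b)$ is a unimodular multiple of $\phi$.

\section{A weighted estimate for Cauchy transforms}

In this section $\nu$ is a finite positive measure with Lebesgue decomposition $d\nu=v\,dm+d\nu_s$, where $v\geq1$. Put
\[
H(z)=\int_\T\frac{\zeta+z}{\zeta-z}\,d\nu(\zeta),\qquad z\notin\T .
\]
Then $H(1/\overline z)=-\overline{H(z)}$, and $\re H\ge1$ in $\D$. On $\T$ the symbol $H$ denotes the boundary value from $\D$, so the boundary value from $\D^e$ is $-\overline H$. Define
\[
W=\re\frac1H=\frac{v}{|H|^2}\quad\text{on }\T.
\]
Part (i) of the next result is a form of the two-weight inequality between Aleksandrov-Clark measures, see \cite[(IV-16)]{Sarason} and \cite{LT}, and the unitary operator in its proof is the usual one from that theory. Part (ii) is what makes the weight $W$ suitable for an exact criterion.

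\begin{proposition}\label{prop:weight}
\begin{enumerate}[(i)]
\item If $u\in L^2(\nu)$, then $\int_\T|C_+(u\nu)|^2W\,dm\le\int_\T|u|^2d\nu$.
\item If $D\in\J\cap L^2(W)$, then $D=C_+(u\nu_s)$ for some $u\in L^2(\nu_s)$.
\end{enumerate}
\end{proposition}

\begin{proof}
For $z,\lambda\in\mathbb{C}\setminus\T$ with $\overline\lambda z\neq1$, a direct computation gives
\[
\langle k_\lambda,k_z\rangle_{L^2(\nu)}=C(k_\lambda\nu)(z)=\frac{H(z)+\overline{H(\lambda)}}{2(1-\overline\lambda z)} .
\]
The function $1/H$ is bounded in $\D$ and positive at $0$. It is therefore the Herglotz integral of $Wm$ in $\D$, and by symmetry also in $\D^e$. So the same formula holds for $Wm$ and $1/H$, and comparing the two we find
\[
\langle k_\lambda,k_z\rangle_{L^2(\nu)}=H(z)\overline{H(\lambda)}\,\langle k_\lambda,k_z\rangle_{L^2(W)},\qquad z,\lambda\in\mathbb{C}\setminus\T.
\]
The functions $k_\lambda$, $\lambda\in\mathbb{C}\setminus\T$, span a dense subspace of $C(\T)$. Hence $Uk_\lambda=\overline{H(\lambda)}k_\lambda$ extends to a unitary operator $U:L^2(\nu)\to L^2(W)$, and
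\begin{equation}\label{eq:U}
C(u\nu)=H\cdot C(W\,Uu)\quad\text{on }\mathbb{C}\setminus\T,\qquad u\in L^2(\nu).
\end{equation}

(i) Let $G_\pm=C_\pm(u\nu)$. Applying \eqref{eq:jump} to the two Cauchy transforms in \eqref{eq:U} gives
\[
G_+-G_-=uv,\qquad \frac{G_+}{H}+\frac{G_-}{\overline H}=W\,Uu .
\]
Eliminate $G_-$ and use $v/\overline H=WH$ to get $2G_+=Uu+Hu$. Both terms on the right have norm at most $\|u\|_{L^2(\nu)}$ in $L^2(W)$, since $U$ is unitary and $|H|^2W=v$.

(ii) Since $|H|^{-2}\le W$, we have $D/H\in H^2$ and $D/\overline H\in L^2\ominus H^2$. The sum of these functions is $2WD$, so $C_+(2WD)=D/H$ and $C_-(2WD)=-D/\overline H$. Put $u=U^{-1}(2D)$. By \eqref{eq:U}, $C_+(u\nu)=C_-(u\nu)=D$. Now \eqref{eq:jump} shows that $uv=0$ a.e., that is, $u\nu=u\nu_s$.
\end{proof}

\section{A model for $[f]^\perp$}

From now on we use the notation
\[
f=Vg,\qquad F=\frac{f}{1-b}=C_+(g\mu),\qquad g\in P^2(\mu).
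\]
As $1-b$ is outer, $f$ and $F$ have the same inner factor. For $h\in J_\phi$, a version of the necessity in the next lemma is \cite[Lemma 2]{Bergman}; a related identity is used in \cite{FL}.

\begin{lemma}\label{lem:ann}
Let $h\in P^2(\mu)$. Then $Vh\perp[f]$ if and only if
\begin{equation}\label{eq:ann}
\overline{\zeta h_a}\,F=C_+\big(\overline{\zeta h}\,g\mu\big)\quad m\text{-a.e.}
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{eq:L}, $Vh\perp[f]$ means that $\langle g,L^nh\rangle=0$ for all $n\ge0$. Equivalently, $\langle g,(I-\lambda L)^{-1}h\rangle=0$ for all small $\lambda\neq0$. For such $\lambda$,
\[
(I-\lambda L)^{-1}h=\frac{\zeta h-\lambda h(\lambda)}{\zeta-\lambda}.
\]
With $z=1/\overline\lambda$ we have $\overline\zeta-\overline\lambda=-(1-z\overline\zeta)/z$, and therefore
\[
\frac1z\langle g,(I-\lambda L)^{-1}h\rangle=\frac{\overline{h(1/\overline z)}}{z}\,C(g\mu)(z)-C\big(\overline{\zeta h}\,g\mu\big)(z).
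\]
The right-hand side is a Smirnov function in $\D^e$. It vanishes near $\infty$ if and only if its boundary function
\[
\overline{\zeta h_a}\,C_-(g\mu)-C_-\big(\overline{\zeta h}\,g\mu\big)
\]
vanishes a.e. By \eqref{eq:jump} this expression is unchanged when $C_-$ is replaced by $C_+$ in both terms.
\end{proof}

\begin{theorem}\label{thm:model}
Let $f\in\Hb\setminus\{0\}$ have inner factor $\theta$. Then $\Phi_f\in H^2$, and the map $h\mapsto\Phi_fh_a$ sends $V^{-1}[f]^\perp$ onto $\ker T_{\overline{\theta\Phi_f}/\Phi_f}$. Its kernel consists of the functions $0\oplus h_s$ with $h_sf=0$ $\mu_s$-a.e.
\end{theorem}

\begin{proof}
We apply Proposition \ref{prop:weight} to $\nu=m+|g|^2\mu$. Then $H=H_f$ in $\D$, $\nu_s=|g|^2\mu_s$, and \eqref{eq:Phi} reads
\[
|\Phi_f|^2=|\phi|^2+|F|^2W .
\]
If $q\in L^2(\mu)$, the functional $\psi\mapsto\int\psi qg\,d\mu$ is bounded on $L^2(\nu)$ by the Cauchy-Schwarz inequality. Hence $qg\mu=u\nu$ for some $u\in L^2(\nu)$, and
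\begin{equation}\label{eq:inW}
C_+(qg\mu)\in N^+\cap L^2(W),\qquad q\in L^2(\mu).
\end{equation}
Taking $q=1$ gives $F\in L^2(W)$. Thus $|\phi|^2+|F|^2W$ is integrable, and its logarithm is integrable because it dominates $|\phi|^2$. So $\Phi_f$ is well defined and lies in $H^2$.

Since $|\Phi_f|\ge|\phi|$, every element of $H^2$ has the form $\Phi_fh_a$ with $h_a\in H^2/\phi$. Given any $h_a\in H^2/\phi$, put $k=\overline{\zeta h_a}\in N^-$. The function $\Phi_fh_a$ lies in $\ker T_{\overline{\theta\Phi_f}/\Phi_f}$ if and only if $\Phi_fk\in L^2$ and $\theta k\in N^+$. As $\phi k\in L^2$ and $F/\theta$ is outer, this is equivalent to
\begin{equation}\label{eq:kF}
kF\in N^+\cap L^2(W).
\end{equation}
If $Vh\perp[f]$, then \eqref{eq:kF} follows from \eqref{eq:ann} and \eqref{eq:inW}.

Conversely, let $h_a\in H^2/\phi$ satisfy \eqref{eq:kF}. By \eqref{eq:jump} we may define
\begin{equation}\label{eq:D}
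D=kF-C_+(kg|\phi|^2)=k\,C_-(g\mu)-C_-(kg|\phi|^2).
\end{equation}
The first expression lies in $N^+\cap L^2(W)$ by \eqref{eq:inW} and \eqref{eq:kF}. The second lies in $N^-$. Proposition \ref{prop:weight}(ii) gives $D=C_+(u|g|^2\mu_s)$ with $u\overline g\in L^2(\mu_s)$. Define $h_s\in L^2(\mu_s)$ by $\overline{\zeta h_s}=u\overline g$. Then $h=h_a\oplus h_s$ satisfies \eqref{eq:ann}, so $Vh\perp[f]$. This proves that the map is onto.

Finally, when $h_a=0$, condition \eqref{eq:ann} says that the singular measure $\overline{\zeta h_s}\,g\mu_s$ has zero Cauchy transform in $\D$. By the F. and M. Riesz theorem this holds if and only if $h_sg=0$ $\mu_s$-a.e. It remains to recall that $g=f$ $\mu_s$-a.e.
\end{proof}

\begin{remark}
Aleman and Malman \cite{AM} showed that every closed $M_z$-invariant subspace of $\Hb$ is singly generated. So Theorem \ref{thm:model} applies to all non-zero invariant subspaces.
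\end{remark}

\section{Proofs of the main results}

\begin{proof}[Proof of Theorem \ref{thm:main}]
The case $f\equiv0$ is trivial. Otherwise Theorem \ref{thm:model} gives $\Phi_f\in H^2$ and the dimension formula. A cyclic vector is outer. For outer $f$ the formula shows that $[f]^\perp=\{0\}$ if and only if $\mu_s(\{f=0\})=0$ and $J_{\Phi_f}=\{0\}$. These are conditions (ii) and (iii).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:modulus}]
Theorem \ref{thm:model} gives $V^{-1}[f]^\perp=J_{\Phi_f}\subset J_\phi$. If $h\in J_{\Phi_f}$, then $hF\in\Lw$ by \eqref{eq:ann} and Kolmogorov's theorem. Conversely, suppose that $h\in J_\phi$ and $hF\in\Lw$. Then $k=\overline{\zeta h}\in\J$, so the function $D$ in \eqref{eq:D} belongs to $\J\cap\Lw$. By Aleksandrov's theorem $D=0$, and Lemma \ref{lem:ann} gives $Vh\perp[f]$. This proves the first assertion.

Note that $F=C_+(g|\phi|^2)\in\Lw$. If $R$ is as in the statement, then $h=R-\overline{R(0)}$ is a non-zero element of $J_\phi$ with $hF\in\Lw$, so $f$ is not cyclic. Conversely, if $f$ is not cyclic, the space $\mathbb{C}+J_{\Phi_f}$ contains a non-constant function. This space is closed under complex conjugation on $\T$, so it contains a non-constant real function $R$, and $R$ satisfies \eqref{eq:R}.
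\end{proof}

We record a consequence for later use. Applying Lemma \ref{lem:ann} to $\overline{\zeta h}$ for $h\in J_{\Phi_f}$, and adding constants, we see that under the hypotheses of Theorem \ref{thm:modulus}
\begin{equation}\label{eq:hF}
hF=C(hg|\phi|^2)\quad\text{in }\D,\qquad h\in\mathbb{C}+J_{\Phi_f}.
\end{equation}

Theorem \ref{thm:curve} rests on two lemmas. The first extends \eqref{eq:small} to arbitrary real Smirnov functions.

\begin{lemma}\label{lem:tract}
Let $R\in N^+$ be non-constant and real a.e. on $\T$, and let $w_1,w_2\in L^1$. Then there is a curve $\gamma:[0,1)\to\D$ along which $R\to\infty$ and $Cw_j/R\to0$ for $j=1,2$.
\end{lemma}

\begin{proof}
Replacing $R$ by $-R$ if necessary, we may choose a component $\Omega$ of $\{z\in\D:\im R(z)>0\}$. By the minimum principle $\Omega$ is simply connected. Let $\psi:\D\to\Omega$ be a conformal map.

We claim that $\im R\circ\psi$ has radial limit $0$ a.e. Write $R=p/q$ with $p,q\in H^\infty$. Choose a Borel null set $N\subset\T$ outside which $p$ and $q$ have non-tangential limits with $q\ne0$ and $p/q$ real. For almost every $\xi\in\T$ the bounded functions $\psi$, $p\circ\psi$ and $q\circ\psi$ have radial limits at $\xi$, and, by L\"owner's lemma, $\psi(\xi)\notin N$. If $\psi(\xi)\in\D$, then $\im R(\psi(\xi))=0$ because $\psi(\xi)\in\partial\Omega$. If $\psi(\xi)\in\T$, the radial limits of $p\circ\psi$ and $q\circ\psi$ are asymptotic values of $p$ and $q$ at $\psi(\xi)$. By Lindel\"of's theorem they equal $p(\psi(\xi))$ and $q(\psi(\xi))$, so their quotient is real. This proves the claim. (For the classical boundary theorems used in this section see \cite{CL}.)

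Thus $\im R\circ\psi=P[\tau]$ for a non-zero positive singular measure $\tau$, and
\[
R\circ\psi=2i\,C\tau+\text{const}.
\]
Next we use the known fact \cite{CMR} that for $w\in L^1$ the function $(Cw)\circ\psi$ is the Cauchy transform of an $L^1$ function. Indeed, if $w\ge0$, then $P[w]\circ\psi$ is the increasing limit of the bounded harmonic functions $P[\min(w,n)]\circ\psi$. Hence it equals $P[w']$ for some $w'\in L^1$, and $(Cw)\circ\psi-Cw'$ is constant.

By \eqref{eq:small}, the curve $\gamma(r)=\psi(r\xi)$ has the required properties for $\tau$-almost every $\xi$.
\end{proof}

\begin{lemma}\label{lem:lindelof}
Suppose that $\mu_s=0$ and $\lambda\in E_0(b)$. If $f\in\Hb$ tends to $0$ along a curve ending at $\lambda$, then $f(\lambda)=0$.
\end{lemma}

\begin{proof}
We have $b(\lambda)\ne1$, since otherwise $\mu$ would have an atom at $\lambda$ \cite[Chapter VI]{Sarason}. Therefore
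\[
\int_\T\frac{d\mu(\zeta)}{|\zeta-r\lambda|^2}=\frac{1-|b(r\lambda)|^2}{(1-r^2)|1-b(r\lambda)|^2}
\]
is bounded in $r$, and $1/(\zeta-\lambda)\in L^2(\mu)$ by Fatou's lemma. So $w=g|\phi|^2/(\zeta-\lambda)$ is integrable and
\[
F(z)=(z-\lambda)Cw(z)+\int_\T\zeta w\,dm .
\]
As $C_+w$ is in weak $L^1$, we have $\int_A|C_+w|^{1/2}dm\lesssim m(A)^{1/2}$ for every arc $A$. For arcs centered at $\lambda$ it follows that $\int_A|f|^{1/2}dm\lesssim m(A)$. Hence $P[\log^+|f|](r\lambda)$ is bounded in $r$.

Let $q$ be an outer function with $|q|=1/\max(1,|f|)$ on $\T$. We have just shown that $|q(r\lambda)|$ is bounded below. The bounded function $qf$ tends to $0$ along the curve, hence radially by Lindel\"of's theorem. Thus $f(r\lambda)\to0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:curve}]
As in the proof of Theorem \ref{thm:modulus}, choose a non-constant real $R\in\mathbb{C}+J_{\Phi_f}$. Both $RF$ and $R\phi$ are Cauchy transforms of integrable functions, the first by \eqref{eq:hF} and the second because it lies in $H^2$. Lemma \ref{lem:tract} yields a curve $\gamma$ along which $R\to\infty$, $F\to0$ and $\phi\to0$. Since $|1-b|\le2$, also $f\to0$ and $a\to0$ along $\gamma$.

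Because $R\to\infty$, we have $|\gamma(r)|\to1$. If $\gamma$ had no limit, the bounded function $a$ would tend to $0$ on a sequence of arcs approaching $\T$ with diameters bounded below. Koebe's lemma would then give $a\equiv0$. So $\gamma$ ends at a point $\lambda\in\T$. The function $R\in\mathbb{C}+J_\phi$ is unbounded near $\lambda$, whence $\lambda\in\sigma(\phi)$. If $\lambda\in E_0(b)$, then $f(\lambda)=0$ by Lemma \ref{lem:lindelof}.

For the last assertion it remains to note that a cyclic vector has no zero on $E_0(b)$, since evaluation at such a point is a non-zero bounded functional.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:lip}]
We may assume that $\mu_s=0$. Since $b$ is Lipschitz, $E_0(b)$ equals the closed set $\{\lambda\in\T:|b(\lambda)|=1\}$. Off this set $|\phi|\ge|a|/2$ is locally bounded below. Hence $\sigma(\phi)\subset E_0(b)$ and Theorem \ref{thm:curve} applies.
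\end{proof}

\begin{remark}
Suppose that $\mu_s=0$ and $\dim(aH^2)^\perp<\infty$. Then $J_\phi=V^{-1}(aH^2)^\perp$ is spanned by root vectors of $L$. These are rational functions whose poles $\lambda\in\T$ correspond to the eigenvalues $\overline\lambda$ of $M_z^*$, and such points make up $E_0(b)$, see \cite[Section 2]{FG}. So $\sigma(\phi)\subset E_0(b)$, and Theorem \ref{thm:curve} recovers the criterion of \cite[Theorem 1]{Bergman}.
\end{remark}

\section{Examples}

We first check that the main criteria cannot be simplified in the obvious ways. In the space generated by $\phi=(1-z)^{3/5}$ the density of $\mu$ is H\"older continuous, so $|1-b|\asymp1$. Also $h=1/(1-z)\in J_\phi$. The outer function $f=a(1-z)^{-2/5}\in aH^2$ satisfies $hF\in L^1$, so it is not cyclic. On the other hand $|a|^2+|f|^2\asymp|1-\zeta|^{2/5}$ has integrable reciprocal and is therefore the modulus of a rigid function. Thus the factor $\re(1/H_f)$ cannot be omitted from \eqref{eq:Phi}. In the same space, the cyclic vector $1$ shows that $\Lw$ cannot be replaced by weak $L^1$ in Theorem \ref{thm:modulus}.

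The next result allows vanishing of any finite order with respect to a singular measure. The spaces in part (ii) were decomposed in \cite{TZ}. The cases $r=(1+z)/2$ and $r=z^n(1+z)/2$ of (ii) are in \cite{Bergman} and \cite{LMN}.

\begin{proposition}
\begin{enumerate}[(i)]
\item Let $\theta$ be a non-constant inner function with Aleksandrov-Clark measure $\tau$ at $1$, and suppose that $|a|\ge c|1-\theta|^n$ on $\T$ for some $c>0$ and some integer $n\ge1$. If $f\in\Hb$ is outer and not cyclic, then $f$ has radial limit $0$ on a set of positive $\tau$-measure.
\item Let $b=r\circ I$, where $I$ is a non-constant inner function and $r:\D\to\D$ is analytic across $\T$ and not inner. Let $\lambda_1,\dots,\lambda_s$ be the points of $\T$ where $|r|=1$, and let $\tau_j$ be the Aleksandrov-Clark measure of $I$ at $\lambda_j$. Then $f\in\Hb$ is cyclic if and only if $f$ is outer and $f\ne0$ $\tau_j$-a.e. for each $j$.
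\end{enumerate}
\end{proposition}

\begin{proof}
(i) Assume that $\mu_s=0$ and take $0\ne h\in J_{\Phi_f}$. By \eqref{eq:hF}, $hF=Cw$ with $w\in L^1$. Write $K_\theta=H^2\ominus\theta H^2$. The hypothesis gives $(1-\theta)^nh\in H^2$ and $(\overline\theta-1)^nh\in L^2\ominus H^2$, so
\[
(1-\theta)^nh\in K_{\theta^n}=K_\theta+(1-\theta)K_\theta+\dots+(1-\theta)^{n-1}K_\theta .
\]
Isolating the first non-zero term, we find $j\ge1$, $0\ne e\in K_\theta$ and $u\in H^2$ with $(1-\theta)^jh=e+(1-\theta)u$. Hence
\[
ef=(1-\theta)^j(1-b)Cw-(1-\theta)uf .
\]
The function $uf\in H^1$ is its own Cauchy transform, and $(1-\theta)C\tau$ is bounded. By \eqref{eq:small} the right-hand side tends radially to $0$ $\tau$-a.e. By Clark's theorem $e=(1-\theta)C(e^*\tau)$ with $0\ne e^*\in L^2(\tau)$, and $e\to e^*$ $\tau$-a.e. by Theorem \ref{thm:classical}(iii). So $f\to0$ $\tau$-a.e. on $\{e^*\ne0\}$.

(ii) If $s=0$, then $\Hb=H^2$ with an equivalent norm, so let $s\ge1$. Let $B$ be a finite Blaschke product whose Aleksandrov-Clark measure at $1$ is $\sum_j\delta_{\lambda_j}$. Since $1-|r|^2$ is real analytic on $\T$, we have $1-|r|^2\gtrsim|1-B|^{2n}$ for some $n$. Sufficiency follows from (i) with $\theta=B\circ I$, for which $\tau=\sum_j\tau_j$.

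For necessity put $\alpha=r(\lambda_j)$. The Aleksandrov-Clark measure of $\overline\alpha r$ at $1$ has an atom at $\lambda_j$. Composing Poisson integrals with $I$ shows that the corresponding measure of $\overline\alpha b$ dominates a positive multiple of $\tau_j$. Now apply Theorem \ref{thm:main}(ii) to $\overline\alpha b$.
\end{proof}

We turn to a space in which boundary zeros do not decide cyclicity. That singular measures need not detect the failure of rigidity goes back to Inoue \cite{Inoue} and Poltoratski \cite{Polt01}. Here we can nevertheless list all cyclic vectors. Let $x=i(1+z)/(1-z)$, which maps $\D$ onto the upper half-plane, and choose $\sqrt x$ with $\im\sqrt x\ge0$. The function $\phi=e^{i\sqrt x}$ is bounded, and it is outer because $\sqrt x\in H^1$. On $\T$ its modulus is $1$ for $x>0$ and $e^{-\sqrt{|x|}}$ for $x<0$. In particular $\sigma(\phi)\subset\{1\}$.

\begin{proposition}\label{prop:decay}
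In the space generated by $\phi=e^{i\sqrt x}$, a function $f$ is cyclic if and only if it is outer and
\[
\limsup_{r\to1}\sqrt{1-r}\,\log|f(r)|=0 .
\]
\end{proposition}

\begin{proof}
We begin with an observation. Let $E\not\equiv0$ be an entire function with
\begin{equation}\label{eq:E}
|E(x)|\lesssim\frac{(1+|x|)^2}{|\im x|}\,e^{\im\sqrt x},\qquad x\notin\mathbb{R}.
\end{equation}
Averaging the subharmonic function $|E|^{1/2}$ over disks of radius $1$ removes the denominator, so $|E(s^2)|\lesssim(1+|s|)^4e^{|\im s|}$. Thus $E(s^2)$ is an even function of exponential type with polynomial growth on $\mathbb{R}$. If $\kappa$ is its type, then
\[
\limsup_{\rho\to\infty}\rho^{-1/2}\log|E(\rho e^{i\vartheta})|=\kappa\sin(\vartheta/2),\qquad0<\vartheta<2\pi.
\]
By the Ahlfors-Heins theorem the limit exists for almost every $\vartheta$, and $E$ is a polynomial if $\kappa=0$; see \cite[Chapters 6 and 7]{Boas}. We shall verify \eqref{eq:E} by means of the identity $1-|z|^2=4\im x/|x+i|^2$ in $\D$ and its reflection in $\D^e$.

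Let $f$ be outer. The upper limit in the statement is never positive. It does not change when $f$ is replaced by $F$, because $1-|z|\lesssim|1-b|\le2$. The point $z=r$ corresponds to $x=iy$ with $y=(1+r)/(1-r)$.

Suppose that $f$ is not cyclic and take $R$ from Theorem \ref{thm:modulus}. Since $\sigma(\phi)\subset\{1\}$, we have $R=E(x)$ with $E$ entire and real on $\mathbb{R}$. The condition $R\phi\in H^2$ gives \eqref{eq:E} and $\int_0^\infty|E|^2(1+x^2)^{-1}dx<\infty$. No non-constant polynomial satisfies the latter, so $\kappa>0$. The positive harmonic function $u=P[\log^+|R|]$ majorizes $\log|R|$. Hence $u\gtrsim\sqrt{|x|}$ far out on some ray in the upper half-plane, and Harnack's inequality gives $u(r)\gtrsim\sqrt y$. The outer function with boundary modulus $|F|\max(1,|R|)$ belongs to $H^{1/2}$, so $|F(r)|e^{u(r)}\lesssim(1-r)^{-2}$. Therefore the upper limit is negative.

Conversely, suppose that $|F(r)|\lesssim e^{-t\sqrt y}$ for some $t\in(0,1]$, and put $R=\cos(t\sqrt x)$. This function is non-constant, analytic on the sphere except at $z=1$, and real on $\T$. Also $|R|\le e^{\im\sqrt x}$, so $R\phi\in H^\infty$. With $w=g|\phi|^2$, both $w$ and $Rw$ are integrable. The function
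\[
R(z)Cw(z)-C(Rw)(z)=\int_\T\frac{R(z)-R(\zeta)}{1-z\overline\zeta}\,w(\zeta)\,dm(\zeta)
\]
is analytic except at $z=1$. It therefore equals $E(x)$ for an entire function $E$, which satisfies \eqref{eq:E}. Now $R(r)F(r)\to0$ and $C(Rw)(r)=o(1/(1-r))$, so $E(iy)=o(y)$. By the observation $E$ is a polynomial, hence a constant. This constant is $0$, as one sees at $z=\infty$. Thus $RF=C_+(Rw)\in\Lw$, and $f$ is not cyclic by Theorem \ref{thm:modulus}.
\end{proof}

In this space $a$ is analytic and non-zero on $\T\setminus\{1\}$. So $1-z$ and $(1-z)a$ are outer functions in the disk algebra with the same zero set. The first is cyclic and the second is not.

We finish with the invertible non-cyclic function.

\begin{proof}[Proof of Theorem \ref{thm:invertible}]
Identify $\T$ with $\mathbb{R}/\mathbb{Z}$. Let $K$ be the middle thirds Cantor set, $\tau$ the Cantor measure, and $d=\log2/\log3\approx0.63$. Below $I$ denotes a component of $\T\setminus K$ and $\ell=\ell_I$ its length. Implicit constants do not depend on $I$. Recall that $\sum_I\ell^p<\infty$ for $p>d$, and that an arc of length $\delta$ centered at a point of $K$ has $\tau$-measure comparable to $\delta^d$. It follows that the conjugate function
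\[
R(t)=\int\cot\pi(t-s)\,d\tau(s)
\]
satisfies
\begin{equation}\label{eq:cantor}
|R(t)|\lesssim\dist(t,K)^{d-1},\qquad|R'(t)|\lesssim\dist(t,K)^{d-2}.
\end{equation}
Let $t\in I$ be at distance $\delta\le\ell/4$ from the left endpoint. The positive part of the integral defining $R(t)$ is $\gtrsim\delta^{d-1}$ and the negative part is $\lesssim\ell^{d-1}$. So $R(t)>0$ when $\delta/\ell$ is small, and likewise $R<0$ near the right endpoint. Hence $R$ has a zero $t_I\in I$ with $\dist(t_I,K)\ge c\ell$, where $c>0$ is absolute.

Let $B_I$ be the closed arc of length $c\ell^{1.1}$ centered at $t_I$. Define $\omega=\ell_I^{-0.15}$ on each $B_I$ and $\omega=0$ elsewhere. Then $\int_{B_I}\omega\,dm=c\ell^{0.95}$, and $|R|\lesssim\ell^{d-0.9}$ on $B_I$ by \eqref{eq:cantor}. Therefore
\begin{equation}\label{eq:omega}
\int_\T\omega^2dm\lesssim\sum_I\ell^{0.8}<\infty,\qquad\int_\T\omega|R|\,dm\lesssim\sum_I\ell^{d+0.05}<\infty .
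\end{equation}
Define $f$ by
\[
\frac1{f(z)}=1+\int_\T\frac{\zeta+z}{\zeta-z}\,\omega(\zeta)\,dm(\zeta).
\]
Then $|f|\le1$ and $\re f>0$, so $f$ is outer. On each of the two arcs of $I\setminus B_I$ we have $|f|^2=1/(1+\widetilde\omega^2)$, where the conjugate function $\widetilde\omega$ satisfies
\[
-\widetilde\omega'(t)=\pi\int\frac{\omega(s)\,ds}{\sin^2\pi(t-s)}\gtrsim\ell^{-1.05}.
\]
Taking $\widetilde\omega$ as the variable of integration on these arcs, and using $|f|\le1$ on $B_I$, we get $\int_I|f|^2dm\lesssim\ell^{1.05}$. Since $d>1/2$, \eqref{eq:cantor} gives $\int_IR^2dm\lesssim\ell^{2d-1}$. By the Cauchy-Schwarz inequality,
\begin{equation}\label{eq:fR}
\int_\T|fR|\,dm\lesssim\sum_I\ell^{d+0.025}<\infty .
\end{equation}

Now let $a$ and $b$ be the outer functions, positive at $0$, with
\[
|a|^2=\frac12\min\Big(1,\frac{|f|+\omega}{1+|R|}\Big),\qquad|b|^2=1-|a|^2 .
\]
They exist because $\log|f|$ and $\log(1+|R|)$ are integrable. The function $b$ is non-extreme and $|b|^2\ge1/2$ in $\D$. Whenever $\inf_\D(|a|+|b|)>0$, the operator $T_{\overline a}$ is an isomorphism of $H^2$ onto $\Hb$ \cite[Theorem 28.7]{FM}, so this is the case here. From \eqref{eq:omega} and \eqref{eq:fR} we obtain
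\[
f/a\in L^2,\qquad\omega/a\in L^2,\qquad aR\in L^2 .
\]
The first relation gives $f\in aH^2\subset\Hb$. The second gives $C\omega=T_{\overline a}\,C(\omega/\overline a)\in\Hb$, and hence $1/f=2C\omega+\text{const}\in\Hb$. The third shows that $C_+\tau=(1+iR)/2$ is a non-zero element of $J_a$. So $T_{\overline a/a}$ is not injective, and its adjoint $T_{a/\overline a}$ does not have dense range. It follows that $aH^2=T_{\overline a}T_{a/\overline a}H^2$ is not dense in $\Hb$. Since $aH^2$ contains all polynomial multiples of $f$, the function $f$ is not cyclic.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Aleksandrov} A. B. Aleksandrov, \emph{On the $A$-integrability of boundary values of harmonic functions}, Mat. Zametki \textbf{30} (1981), 59--72.

\bibitem{AM} A. Aleman and B. Malman, \emph{Hilbert spaces of analytic functions with a contractive backward shift}, J. Funct. Anal. \textbf{277} (2019), 157--199.

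\bibitem{Bergman} A. Bergman, \emph{On cyclicity in de Branges-Rovnyak spaces}, arXiv:2309.09601.

\bibitem{Boas} R. P. Boas, \emph{Entire Functions}, Academic Press, 1954.

\bibitem{BH} A. Borichev and H. Hedenmalm, \emph{Harmonic functions of maximal growth: invertibility and cyclicity in Bergman spaces}, J. Amer. Math. Soc. \textbf{10} (1997), 761--796.

\bibitem{Brown} L. Brown, \emph{Invertible elements in the Dirichlet space}, Canad. Math. Bull. \textbf{33} (1990), 419--422.

\bibitem{CMR} J. A. Cima, A. L. Matheson and W. T. Ross, \emph{The Cauchy Transform}, Math. Surveys Monogr. 125, Amer. Math. Soc., 2006.

\bibitem{CL} E. F. Collingwood and A. J. Lohwater, \emph{The Theory of Cluster Sets}, Cambridge Univ. Press, 1966.

\bibitem{FG} E. Fricain and S. Grivaux, \emph{Cyclicity in de Branges--Rovnyak spaces}, arXiv:2210.15735.

\bibitem{FL} E. Fricain and R. Lebreton, \emph{Cyclicity of the shift operator and a related completeness problem in de Branges-Rovnyak spaces}, arXiv:2403.04335.

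\bibitem{FL2} E. Fricain and R. Lebreton, \emph{Cyclicity of the shift operator through Bezout identities}, arXiv:2406.06182.

\bibitem{FM} E. Fricain and J. Mashreghi, \emph{The Theory of $\mathcal{H}(b)$ Spaces}, Vols. 1 and 2, Cambridge Univ. Press, 2016.

\bibitem{Inoue} J. Inoue, \emph{An example of a non-exposed extreme function in the unit ball of $H^1$}, Proc. Edinburgh Math. Soc. \textbf{37} (1994), 47--51.

\bibitem{LMN} B. {\L}anucha, M. Michalska and M. Nowak, \emph{Decompositions of de Branges-Rovnyak spaces}, arXiv:2503.18819.

\bibitem{LT} C. Liaw and S. Treil, \emph{Rank one perturbations and singular integral operators}, J. Funct. Anal. \textbf{257} (2009), 1947--1975.

\bibitem{LGR} S. Luo, C. Gu and S. Richter, \emph{Higher order local Dirichlet integrals and de Branges--Rovnyak spaces}, Adv. Math. \textbf{385} (2021), 107748.

\bibitem{Polt93} A. Poltoratski, \emph{Boundary behavior of pseudocontinuable functions}, Algebra i Analiz \textbf{5} (1993), no. 2, 189--210.

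\bibitem{Polt01} A. Poltoratski, \emph{Properties of exposed points in the unit ball of $H^1$}, Indiana Univ. Math. J. \textbf{50} (2001), 1789--1806.

\bibitem{Sarason} D. Sarason, \emph{Sub-Hardy Hilbert Spaces in the Unit Disk}, Wiley, 1994.

\bibitem{TZ} D. Timotin and H. Zhang, \emph{Decompositions results for a class of de Branges--Rovnyak spaces}, arXiv:2612.14395.

\end{thebibliography}

\end{document}
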